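\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\br{\mathbb R}
\def\bc{\mathbb C}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}\,}
\def\op{{\rm op}}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fg{\mathfrak g}
\def\fk{\mathfrak k}
\def\fl{\mathfrak l}
\def\fm{\mathfrak m}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}

\begin{document}

\title[Incidence of dual orbits]{Incidence of dual orbits on flag manifolds at the boundary of the Akhiezer-Gindikin domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
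Let $x$ be any element in the closure of the Akhiezer-Gindikin domain $D$. We determine which $G_\br$-orbit closures on a flag manifold meet the $x$-translate of a given $K_\bc$-orbit closure. The answer is expressed by nilpotent elements $e$ with $(\ad e)^3=0$ attached to $x$. It follows that Matsuki's set $\widetilde S$ is essentially the smallest one with his intersection property. We also classify the pairs of closed invariant sets which cut out $D$, and we extend the Gindikin-Matsuki equality $C(S)_0=D$ from single orbits to all locally closed $K_\bc$-invariant sets.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G_\br$ is a connected real form of a connected complex semisimple Lie group $G_\bc$. Fix a Cartan decomposition $\fg_\br=\fk\oplus\fm$, and let $K$ and $K_\bc$ be the analytic subgroups for $\fk$ and $\fk_\bc$. A bar denotes conjugation with respect to $\fg_\br$, and $cl$ denotes closure. On a flag manifold $X=G_\bc/P$, each $K_\bc$-orbit $S$ has a dual $G_\br$-orbit $S'$, the only one whose intersection with $S$ is nonempty and compact. The duality satisfies
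\begin{equation}\label{dual}
S_1\cap S_2'\ne\emptyset\iff S_2\subset S_1^{cl}\iff S_1'\subset (S_2')^{cl}
\end{equation}
(\cite{M4}, see also \cite{MUV}).

Let $\fa$ be maximal abelian in $\fm$, with restricted root system $\Sigma$, and put
$$\omega=\{Y\in\fa\mid |\alpha(Y)|<2\mbox{ for all }\alpha\in\Sigma\},\qquad T^+=\exp(\pi i\omega/4).$$
The Akhiezer-Gindikin domain (\cite{AG}) is the open set $D=G_\br T^+K_\bc$. Gindikin and Matsuki (\cite{GM1}) introduced
$$C(S)=\{x\in G_\bc\mid xS\cap S'\mbox{ is nonempty and compact}\}.$$
They conjectured that its identity component $C(S)_0$ is $D$ for simple $G_\br$, unless $S=X$ or $S$ is of holomorphic type. Matsuki completed the proof in \cite{M7,M8,M9}. His starting point was the next theorem, in which $B$ is a Borel subgroup and $S_\op$ is the open $K_\bc$-orbit on $G_\bc/B$.

\begin{theorem}[\cite{M7} Theorem 1.3]\label{old}
Let $G_\br$ be simple. There is a union $\widetilde S$ of $K_\bc$-orbits on $G_\bc/B$, two in the Hermitian case and one otherwise, such that
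$$x\widetilde S^{cl}\cap S'_\op\ne\emptyset\quad\mbox{for every }x\in\partial D.$$
It is disjoint from $S_\op P$ whenever $P\supset B$ and $K_\bc$ is not transitive on $G_\bc/P$.
\end{theorem}

This exhibits one intersection which appears when $x$ reaches $\partial D$. Our purpose is to find all of them, at each boundary point separately. For $x\in G_\bc$ put
$$N(x)=\{e\in\fm_\bc\mid (\ad e)^3=0,\ \Ad(x)e\in\fg_\br\}.$$
For a closed $K_\bc$-invariant set $A\subset X$ and a nilpotent $e\in\fm_\bc$ put
$$A[e]=(K_\bc(\exp e)A)^{cl}.$$
This set depends only on the $K_\bc$-orbit of $e$. Since that orbit is stable under $\bc^\times$, we have $A[e]\supset(\exp\bc e)A$.

\begin{theorem}\label{main}
Let $G_\br$ be semisimple and $X$ any flag manifold of $G_\bc$. Let $A\subset X$ be closed and $K_\bc$-invariant, and let $A'\subset X$ be closed and $G_\br$-invariant. Then for every $x\in D^{cl}$,
$$xA\cap A'\ne\emptyset\iff A[\bar e]\cap A'\ne\emptyset\mbox{ for some }e\in N(x).$$
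In particular, for any two $K_\bc$-orbits $S_1$ and $S_2$,
$$xS_1^{cl}\cap (S_2')^{cl}\ne\emptyset\iff S_2\subset S_1^{cl}[\bar e]\mbox{ for some }e\in N(x).$$
\end{theorem}

For $x\in D$ we have $N(x)=\{0\}$, and the criterion is the closure relation in (\ref{dual}).

Suppose for the moment that $G_\br$ is simple and noncompact. Let $p\in\fm_\bc$ be the image of $\frac12\left(\begin{smallmatrix}1&i\\ i&-1\end{smallmatrix}\right)$ in the $\mathfrak{sl}(2,\bc)$ of a longest restricted root (Section 3). The pair $\{p,\bar p\}$ is unique up to $K$-conjugacy. If $A$ and $A'$ are disjoint, define
$$\Omega(A,A')=\{x\in G_\bc\mid xA\cap A'=\emptyset\}_0.$$
The cycle spaces of open $G_\br$-orbits, the Iwasawa domain $C(S_\op)_0$ and the domains $\Omega(J')$ of \cite{GM2} are all of this form.

\begin{corollary}\label{pairs}
$\Omega(A,A')=D$ if and only if both $A[p]$ and $A[\bar p]$ meet $A'$.
\end{corollary}

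\begin{proof}
Theorem \ref{main} gives $D\subset\Omega(A,A')$. If $x\in\partial D$, then $N(x)$ contains a $K_\bc$-conjugate of $p$ or $\bar p$, by Proposition \ref{normal} and Lemma \ref{list}. So the condition implies $xA\cap A'\ne\emptyset$, and it is sufficient. Conversely, let $A[e]\cap A'=\emptyset$ with $e=p$ or $\bar p$. Then $xA[e]\cap A'=\emptyset$ for $x\in D$, and hence $D\exp\bc e\subset\Omega(A,A')$. But $\exp ie\notin D$ by Lemma \ref{list}.
\end{proof}

Next let $E\subset X$ be any nonempty locally closed $K_\bc$-invariant set. Let $E'$ be the union of the duals of its orbits, and let $G_E$ be the identity component of its stabilizer in $G_\bc$. Define $C(E)$ as the set of $x\in G_\bc$ such that $xE\cap E'$ is compact and meets every irreducible component of $xE$. For a single orbit this is the previous definition.

\begin{theorem}\label{sets}
For every semisimple $G_\br$ and every such $E$, we have $C(E)_0=DG_E$.
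\end{theorem}

If $G_\br$ is simple and $E\ne X$, then $G_E=K_\bc$ and $C(E)_0=D$, with one exception. The exception occurs when $G_\br$ is of Hermitian type and $E$ is invariant under one of the two parabolic subgroups $Q,\bar Q$ with Levi factor $K_\bc$. Every $Q$-orbit contains a closed $K_\bc$-orbit, so a $Q$-invariant $K_\bc$-orbit is the closed $Q$-orbit. Thus the exceptional single orbits are those of holomorphic type, and the case $E=S$ is the conjecture of \cite{GM1}.

The third result is a converse of Theorem \ref{old}. Choose $B$ inside the complexification $P_0$ of a minimal parabolic subgroup of $G_\br$. Since $S'_\op=S'_\op P_0$, the condition $xA\cap S'_\op\ne\emptyset$ depends only on $AP_0$. Below, $\widetilde S$ is the set constructed in \cite{M7}.

\begin{theorem}\label{converse}
Let $G_\br$ be simple and noncompact.

{\rm (i)} A closed $K_\bc$-invariant set $A\subset G_\bc/B$ satisfies $xA\cap S'_\op\ne\emptyset$ for all $x\in\partial D$ if and only if $\widetilde S\subset AP_0$.

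{\rm (ii)} Let $G_\br$ be non-Hermitian, and let $S$ be a $K_\bc$-orbit of codimension at most two on any flag manifold. Then $xS^{cl}$ meets the closed $G_\br$-orbit for all $x\in\partial D$.
\end{theorem}

In codimension one, (ii) is due to \cite{FH} and \cite{M7} (Theorem 1.7 and Corollary 1.8).

\begin{example}
The bound in (ii) is sharp. Let $G_\br=SL(n,\br)$ with $n\ge5$, so that $K_\bc=SO(n,\bc)$. The isotropic planes form a closed orbit $S$ of codimension three in the Grassmannian of planes in $\bc^n$. Both $\exp p$ and $\exp\bar p$ change the quadratic form by a form of rank one. Hence $S[p]$ and $S[\bar p]$ consist of degenerate planes, and they contain no real plane. By the proof of Corollary \ref{pairs}, $xS$ contains no real plane for the boundary point $x=\exp ip$.
\end{example}

\begin{remark}
We do not determine the incidences outside $D^{cl}$, nor the domain $\Omega(A,A')$ when it is larger than $D$. In fact no statement of the form of Theorem \ref{main} holds on all of $G_\bc$, as the following example shows.

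Let $G_\br=\{(g,(g^*)^{-1})\}$ in $G_\bc=SL(3,\bc)\times SL(3,\bc)$, with $K_\bc$ the diagonal. Then $S'_\op$ consists of the pairs of flags $((V_1,V_2),(V_2^\perp,V_1^\perp))$. Let $A_0$ be the set of pairs of equal flags and $A_1$ the set of pairs with the same line. Take $x=(1,t)$, where $t={\rm diag}(1,\zeta,\zeta^2)$ and $\zeta=e^{2\pi i/3}$.

The choice $V_1=\bc(1,1,1)$, $V_2=(tV_1)^\perp$ shows that $xA_1$ meets $S'_\op$. A point of $xA_0\cap S'_\op$ would satisfy $tV_1=V_2^\perp=t^{-1}V_1$. Then $V_1$ would be a coordinate axis and $V_1=V_2^\perp$, which is impossible.

Now suppose that a set $U\subset G_\bc$ has the property that $xA$ meets $S'_\op$ exactly when $(K_\bc UA)^{cl}$ does. Every nonscalar element of $SL(3,\bc)$ sends some flag to an opposite flag. So the case $A=A_0$ forces $g_1^{-1}g_2$ to be scalar for all $(g_1,g_2)\in U$. But then $UA_1\subset A_1$, and the property fails for $A_1$.
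\end{remark}

Let us recall the earlier work on which we build. The equality $C(S_\op)_0=D$ is due to Barchini (\cite{B}) and Huckleberry (\cite{H}). Closed orbits were treated by Wolf and Zierau (\cite{WZ1,WZ2}) and by Fels and Huckleberry (\cite{FH}). Besides Theorem \ref{old}, the result nearest to Theorem \ref{main} is \cite{M9} Theorem 1.3, which produces certain boundary intersections for Hermitian groups by Cayley transforms. We borrow from its proof the idea of splitting off $SL(2)$-factors and working in their centralizer. The method of Section 2 comes from \cite{GM1,GM2}, and the connectedness argument in Section 5 comes from \cite{M8}.

The relation of $\partial D$ with causal symmetric spaces, invariant cones and unipotent elements was developed by Gindikin, Kr\"otz and Opdam (\cite{GK,KO,K}). Lemma \ref{gauss} is a variant of the known description of nilpotent elements in invariant cones (cf. \cite{HNO}).

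The paper is arranged as follows. Section 2 shows that the incidences at any $x$ are determined by the closed $K_\bc$-orbits. Section 3 brings the elements of $D^{cl}$ to a standard form. Theorems \ref{main}, \ref{sets} and \ref{converse} are proved in Sections 4, 5 and 6.

\section{Reduction to closed orbits}

The sets $D$ and $D^{cl}$ are the images of the corresponding sets in the universal cover, so we may take $G_\bc$ simply connected. Let $\sigma$ be the holomorphic involution with fixed algebra $\fk_\bc$, and let $\langle\ ,\ \rangle$ be the Killing form.

By taking inverse images, it is enough to prove Theorem \ref{main} on $\mathcal F=G_\bc/B$. We write $\fb_y$ for the Borel subalgebra fixing $y\in\mathcal F$. For a simple root $\alpha$, the set $AP_\alpha$ is the union of the fibres of $\pi_\alpha:\mathcal F\to G_\bc/P_\alpha$ which meet $A$. We use three known facts.

\begin{itemize}
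\item[(a)] If $S$ is a closed $K_\bc$-orbit on a flag manifold and $x\in D$, then $xS\subset S'$ (\cite{H} with \cite{GM1}, or \cite{M6}).
\item[(b)] Every $K_\bc$-orbit closure in $\mathcal F$ has the form $S_0P_{\alpha_1}\cdots P_{\alpha_m}$ with $S_0$ a closed orbit. The Borel subalgebras in a closed orbit are $\sigma$-stable (\cite{M3,Sp}).
\item[(c)] If $\fb_y$ contains a Cartan subalgebra stable under $\sigma$ and the bar, then $(K_\bc y)'=G_\br y$ (\cite{M1}).
\end{itemize}

\begin{lemma}\label{hecke}
Let $x\in G_\bc$, and let $A\subset\mathcal F$ be closed and $K_\bc$-invariant. There is a unique closed $K_\bc$-invariant set $A^x$ such that
$$xA\cap A'\ne\emptyset\iff A^x\cap A'\ne\emptyset$$
for all closed $G_\br$-invariant sets $A'$. We have $(AP_\alpha)^x=A^xP_\alpha$. If $x\in D$, then $A^x=A$.
\end{lemma}

\begin{proof}
By (\ref{dual}), a closed $K_\bc$-invariant set contains $S$ exactly when it meets $(S')^{cl}$. So $A^x$ must be the union of the orbits $S$ with $xA\cap(S')^{cl}\ne\emptyset$. This union is closed by (\ref{dual}). It has the required property for each $A'=(S')^{cl}$, and hence for all $A'$.

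The set $xAP_\alpha$ meets $A'$ exactly when $xA$ meets $A'P_\alpha$, and likewise with $A^x$ in place of $xA$. Uniqueness gives $(AP_\alpha)^x=A^xP_\alpha$. If $x\in D$ and $S$ is closed, then $S$ and $xS$ lie in the same orbit $S'$ by (a), so $S^x=S$. The general case follows from (b).
\end{proof}

Thus Theorem \ref{main} says that
\begin{equation}\label{goal}
A^x=\bigcup_{e\in N(x)}A[\bar e]\qquad\mbox{for }x\in D^{cl}.
\end{equation}
Since $N(gxk)=\Ad(k)^{-1}N(x)$ for $g\in G_\br$ and $k\in K_\bc$, both sides depend only on $G_\br xK_\bc$. Also $(AP_\alpha)[e]=A[e]P_\alpha$. By (b), it suffices to prove either inclusion in (\ref{goal}) for closed orbits.

\section{Standard elements in the closure of the Akhiezer-Gindikin domain}

Call $\gamma\in\Sigma$ \emph{long} if it has maximal length in its irreducible component. Every vertex of the convex hull of $\Sigma$ is long. For a long $\gamma$, call $v\in\fg_\br(\fa,\gamma)$ \emph{normalized} if $H=[\sigma v,v]$ is the coroot of $\gamma$. The triple $(H,v,-\sigma v)$ then defines a homomorphism $\varphi:SL(2,\bc)\to G_\bc$ which maps $SL(2,\br)$ into $G_\br$ and $SO(2,\bc)$ into $K_\bc$. Put
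\begin{gather*}
Z=v-\sigma v,\qquad \xi^\pm=\tfrac12(H\mp(v+\sigma v)),\qquad c=\exp(\pi iH/4),\\
h=-i(v+\sigma v)\in i\fk,\qquad p=\tfrac12(H+iZ)\in\fm_\bc.
\end{gather*}
Then $[Z,\xi^\pm]=\pm2\xi^\pm$, and $\Ad(c)$ sends $h,p,\bar p$ to $Z,\xi^+,\xi^-$. Replacing $v$ by $-v$ negates $Z$ and $h$, and it exchanges $\xi^+$ with $\xi^-$ and $p$ with $\bar p$.

We use the same letters for the corresponding matrices acting on $P^1(\bc)$. The group $SO(2,\bc)$ is the common stabilizer of $-i$ and $i$, and it is transitive on the other points. The stabilizers of $-i$ and $i$ have Lie algebras $\bc h+\bc p$ and $\bc h+\bc\bar p$. Direct computation gives the images of the pair $(-i,i)$:
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
c&\exp i\bar p&\exp(-i\xi^+)c&\exp ip\\ \hline
(1,-1)&(1,i)&(1,i)&(-i,-1)
\end{array}
\end{equation}
In particular,
\begin{equation}\label{unip}
\exp(-i\xi^+)c\in(\exp i\bar p)\,\varphi(SO(2,\bc)).
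\end{equation}

\begin{lemma}\label{line}
The $2$-eigenspace of $\ad h$ in $\fm_\bc$ is $\bc p$.
\end{lemma}

\begin{proof}
As $\gamma$ is long, the eigenvalues of $\ad H$ lie in $[-2,2]$, and its $2$-eigenspace is $\fg_\bc(\fa,\gamma)$. So this space generates the sum of all three-dimensional irreducible $\mathfrak{sl}(2)$-submodules of $\fg_\bc$. Let $u\in\fg_\br(\fa,\gamma)$ with $\langle u,\sigma v\rangle=0$. Then $[\sigma v,u]$ centralizes $\fa$ and is orthogonal to $\fa$, so
\begin{equation}\label{compact}
[\sigma v,u]\in\fk.
\end{equation}
In the submodule generated by $u$, the $2$-eigenspace of $\ad h$ is spanned by $(\ad p)^2[\sigma v,u]$, which lies in $\fk_\bc$. The submodule generated by $v$ contributes $\bc p$.
\end{proof}

For $u$ as above we have $[[\sigma v,u],v]=2u$. Hence $Z_K(\fa)$ is transitive on the sphere of normalized vectors if $\dim\fg_\br(\fa,\gamma)\ge2$. For simple $G_\br$ the long roots are conjugate, so $\{p,\bar p\}$ is unique up to $K$-conjugacy, as stated in Section 1.

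\medskip
Now fix $Y\in\omega^{cl}$, and put $a=\exp(\pi iY/4)$ and $\Sigma_Y=\{\alpha\in\Sigma\mid\alpha(Y)=2\}$. Let $\fg_2\subset\fg_\br$ be the sum of the root spaces for $\Sigma_Y$. From $\Ad(a)\sigma\Ad(a)^{-1}=\Ad(a)^2\sigma$ we get
\begin{align*}
\fl&:=\fg_\br\cap\Ad(a)\fk_\bc=\mathfrak z_\fk(Y)\oplus\{u-\sigma u\mid u\in\fg_2\},\\
\fq&:=\fg_\br\cap\Ad(a)\fm_\bc=\mathfrak z_\fm(Y)\oplus\{u+\sigma u\mid u\in\fg_2\}.
\end{align*}
Thus $(\fl\oplus\fq,\fl)$ is a $\sigma$-stable reductive symmetric pair. The analytic subgroup $L$ for $\fl$ lies in $G_\br\cap aK_\bc a^{-1}$.

A \emph{frame} for $Y$ is a maximal set of mutually orthogonal long roots $\gamma_1,\ldots,\gamma_r\in\Sigma_Y$, together with normalized vectors $v_j\in\fg_\br(\fa,\gamma_j)$. The objects attached to $v_j$ carry the index $j$. The homomorphisms $\varphi_j$ commute with each other and with $Y'=Y-\sum H_j$. Hence
$$a=a'c_1\cdots c_r,\qquad a'=\exp(\pi iY'/4).$$
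We have $Z_j\in\fl$ and $\xi_j^\pm\in\fq$. By Lemma \ref{line}, the $2$-eigenspace of $\ad Z_j$ in $\fq$ is $\br\xi_j^+$.

The families $(H_j)$, $(Z_j)$ and $(h_j)$ are conjugate, so they have the same joint eigenvalues $\mu=(n_1,\ldots,n_r)=\sum n_j\delta_j\in\mathbb Z^r$ on $\fg_\bc$. We call these the \emph{weights}. In this section, weight spaces refer to $(Z_j)$ unless otherwise stated.

\begin{lemma}\label{frame}
{\rm (i)} Every weight satisfies $\sum|n_j|\le2$.

{\rm (ii)} $Y'\in\omega$, so that $a'\in D$.

{\rm (iii)} $\fc=\sum\br Z_j$ is maximal abelian in $\fl\cap\fm$.
\end{lemma}

\begin{proof}
The reflections in the $\gamma_j$ fix $Y'$ and change the signs of the $H_j$ independently. Since $Y\in\omega^{cl}$, it follows that
$$|\alpha(Y')|+\sum_j|\alpha(H_j)|\le2\qquad(\alpha\in\Sigma).$$
This gives (i). If $\alpha(Y')=2$ for some root, then the same holds for a long root. That root lies in $\Sigma_Y$ and is orthogonal to all $\gamma_j$, against maximality. This proves (ii). It also follows that for $\alpha\in\Sigma_Y$ the numbers $\alpha(H_j)$ are nonnegative and not all zero.

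Suppose that $u\in\fg_2$ and that $u-\sigma u$ commutes with $\fc$. This means $[\sigma v_j,u]\in\fm$ for all $j$. Write $u=u_0+u_1+u_2$ according to the eigenvalues of $\ad H_j$. The element $[\sigma v_j,u]$ has no component of positive eigenvalue. As it lies in $\fm$, it has none of negative eigenvalue either. Hence $u_1=0$, and $u_2\in\br v_j$ by (\ref{compact}). This holds for each $j$, so $u\in\sum\br v_j$.
\end{proof}

Let $\Gamma$ be the set of $W\in\fq$ such that $\langle W,\Ad(l)\xi^+\rangle\ge0$ for all $l\in L$ and all $\xi^+$ attached to normalized vectors of long roots in $\Sigma_Y$. This is a closed $L$-invariant cone. We claim that
\begin{equation}\label{cone}
W\in\fa,\quad \alpha(W)\ge0\mbox{ for all }\alpha\in\Sigma_Y\quad\Longrightarrow\quad W\in\Gamma.
\end{equation}
Indeed $\br\xi^+$ is the top eigenspace of $\ad Z$ in $\fq$. So the Iwasawa decomposition of $L$ shows that $\Ad(l)\xi^+$ is a positive multiple of $\Ad(k)\xi^+$ for some $k\in L\cap K$. With $u=\Ad(k)v\in\fg_2$ we have
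$$2\langle W,\Ad(k)\xi^+\rangle=\langle W,[\sigma u,u]\rangle=-\langle[W,u],\sigma u\rangle\ge0.$$

\begin{lemma}\label{gauss}
Let $W\in\Gamma$. Suppose that there are $t_j\ge0$ such that all weights occurring in $W$ are positive on $\sum t_jZ_j$. Then $W$ is conjugate to a sum of distinct $\xi_j^+$ under the centralizer of $Z_1+\cdots+Z_r$ in $L$.
\end{lemma}

\begin{proof}
Let $\mu$ be a vertex of the convex hull of the weights of $W$. The component $W_\mu$ is a limit of positive multiples of $\exp\fc$-conjugates of $W$, so $W_\mu\in\Gamma$.

Suppose that $\mu$ has a coordinate $n_j=\pm1$. The element $\varphi_j(-I)$ acts by a sign on each restricted root space and trivially on the centralizer of $\fa$, so it preserves $\Gamma$. It sends $W_\mu$ to $-W_\mu$. Hence $W_\mu$ is orthogonal to $\Ad(L)\xi_j^\mp$, and therefore to $[\fl,\xi_j^\mp]$. By $\mathfrak{sl}(2)$-theory this space contains $\fq_{-\mu}$. So $W_\mu=0$, a contradiction.

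By Lemma \ref{frame} (i) and the positivity assumption, the vertices are therefore of the form $2\delta_j$, with $j$ in some set $J$. All weights of $W$ are then of the form $\delta_i+\delta_j$ with $i,j\in J$. We show by induction on $|J|$ that the conjugation can be achieved in the group generated by the $\exp\br Z_j$ and the $\exp\fl_{\delta_i-\delta_j}$, where $i\ne j$ lie in $J$.

Pick $j\in J$. Then $W_{2\delta_j}=t\xi_j^+$, and $t>0$ because $\langle\xi_j^+,\xi_j^-\rangle>0$. Using $\exp\br Z_j$ we make $t=1$. Since $[\fl_{\delta_i-\delta_j},\xi_j^+]=\fq_{\delta_i+\delta_j}$, there is a $u\in\sum_{i\in J-\{j\}}\fl_{\delta_i-\delta_j}$ with $[u,\xi_j^+]=-\sum_{i\ne j}W_{\delta_i+\delta_j}$. Then
$$\Ad(\exp u)W=\xi_j^++W',$$
where the weights of $W'$ are sums of two $\delta_i$ with $i\in J-\{j\}$. Applying $\exp(-tZ_j)$ and letting $t\to\infty$, we get $W'\in\Gamma$. The induction hypothesis applies to $W'$, and the group used there fixes $\xi_j^+$ by Lemma \ref{frame} (i).
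\end{proof}

Given $Y$, a frame and $0\le s\le r$, we call the following element \emph{standard}:
\begin{equation}\label{standard}
x=\exp(-i(\xi_1^++\cdots+\xi_s^+))a=a'x_1\cdots x_r,\qquad
x_j=\begin{cases}\exp(-i\xi_j^+)c_j&(j\le s),\\ c_j&(j>s).\end{cases}
\end{equation}
Let $V$ be the $2$-eigenspace of $\ad(h_1+\cdots+h_r)$ in $\fm_\bc$.

\begin{proposition}\label{normal}
Let $x\in D^{cl}$ and $e\in N(x)$. There are $g\in G_\br$ and $k\in K_\bc$ such that $gxk$ is standard and $\Ad(k)^{-1}e\in V$.
\end{proposition}

\begin{proof}
Put $T=\exp i\fa$. We quote two facts from \cite{M7} Section 2 (Lemmas 2.3 and 2.4, with the Jordan decomposition of \cite{M5}). First, $D\cap T=T^+(T\cap K_\bc)$. Secondly, $G_\br xK_\bc$ contains an element $\exp(-iW)a$, where $a$ comes from some $Y\in\omega^{cl}$ and $W\in\fq$ is nilpotent. We take $x$ to be this element. We may conjugate $W$ by $L$ without leaving the double coset.

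Let $\tau$ be the bar, and put $f_y=\tau\Ad(y)\sigma\Ad(y)^{-1}$ for $y\in G_\bc$. This real linear map is semisimple with eigenvalues of modulus one if $y\in G_\br TK_\bc$. For every $W_1\in\fq$,
\begin{equation}\label{jordan}
f_{\exp(-iW_1)a}=\Ad(\exp2iW_1)f_a=f_a\Ad(\exp2iW_1).
\end{equation}
We also use the Jacobson-Morozov theorem for symmetric pairs (\cite{KR} Proposition 4): a nonzero nilpotent element of $\fq$ belongs to an $\mathfrak{sl}(2)$-triple whose neutral element is in $\fl$.

\emph{Step 1. We may assume $W\in\Gamma$.} By the Jacobson-Morozov theorem we can make $W$ as small as we like. Since $\fg_\bc=\fg_\br+i\fq+\Ad(a)\fk_\bc$, the map $(g,W_1,k)\mapsto g\exp(-iW_1)ak$ is then a submersion at $(1,W,1)$. So there are $W_m\to W$ in $\fq$ with $\exp(-iW_m)a\in D$.

By (\ref{jordan}), $\ad W_m$ is semisimple with real eigenvalues. Hence $W_m$ is $L$-conjugate to some $Y_m\in\fa$ (\cite{OM}). We have $Y_m\to0$ because $W$ is nilpotent. As $\exp(-iY_m)a\in D\cap T$, we get
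$$Y-\tfrac4\pi Y_m\in\omega+\nu_m,$$
where $\nu_m$ lies in the lattice $\{\nu\in\fa\mid\exp(\pi i\nu/4)\in K_\bc\}$. Passing to a subsequence, let $\nu_m=\nu$ be constant. Replace $Y$ by $Y-\nu\in\omega^{cl}$, which does not change $aK_\bc$, $\fl$ or $\fq$. Now $\alpha(Y_m)>0$ for $\alpha\in\Sigma_Y$. By (\ref{cone}) all $W_m$ lie in $\Gamma$, and so does $W$.

\emph{Step 2.} Put $\eta=\Ad(x)e$. Then $f_x\eta=-\eta$. Since (\ref{jordan}) with $W_1=W$ is the Jordan decomposition of $f_x$, and $\eta$ is real, we obtain
\begin{equation}\label{eta}
\eta\in\fq,\qquad[W,\eta]=0.
\end{equation}
Let $U\in\fl$ be a neutral element for $\eta$, with $U=0$ if $\eta=0$. The eigenvalues of $\ad U$ are at most $2$, because $(\ad\eta)^3=0$. By (\ref{eta}), $W$ has only components of nonnegative eigenvalue. Its component $W_0$ of eigenvalue zero is therefore nilpotent. Let $U'\in\fl$ be a neutral element for $W_0$ in the centralizer of $U$, with $U'=0$ if $W_0=0$.

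Choose a frame. By Lemma \ref{frame} (iii), after conjugating by $L$ we have $U,U'\in\fc$. For small $\varepsilon>0$, all weights of $W$ are positive on $U+\varepsilon U'$. Change the signs of the $v_j$ so that both $U+\varepsilon U'$ and $U$ have nonnegative coefficients in the basis $(Z_j)$. Then $U=\sum t_jZ_j$ with $0\le t_j\le1$. Each weight of $\eta$ satisfies $\sum n_jt_j=2$, and hence $\sum n_j=2$ by Lemma \ref{frame} (i). Thus $[Z_1+\cdots+Z_r,\eta]=2\eta$.

Lemma \ref{gauss} and a renumbering now bring $W$ to $\xi_1^++\cdots+\xi_s^+$ while preserving this relation. The new $e$ is $\Ad(x)^{-1}\eta=\Ad(a)^{-1}\eta$, which lies in $V$.
\end{proof}

\begin{lemma}\label{list}
{\rm (i)} If $x\in D$, then $N(x)=\{0\}$.

{\rm (ii)} Let $x$ be standard. Then $N(x)$ contains every sum $q_1+\cdots+q_r$ with $q_j\in\{0,p_j\}$ for $j\le s$ and $q_j\in\{0,p_j,\bar p_j\}$ for $j>s$. If $x\notin D$, then $r\ge1$.

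{\rm (iii)} For any normalized $v$, the elements $\exp(-i\xi^+)c$, $\exp i\bar p$ and $\exp ip$ lie in $\partial D$.
\end{lemma}

\begin{proof}
(i) For $Y\in\omega$ we have $\fq\subset\fm$, which contains no nonzero nilpotent element.

(ii) $\Ad(x)$ sends such a sum to a sum of real elements $\xi_j^\pm$. The sum has eigenvalue $2$ for a suitable $\sum\pm h_j$, whose eigenvalues lie in $[-2,2]$. So the cube of its adjoint action is zero. If $r=0$, then $x=a'\in D$.

(iii) The domain for $SL(2,\br)$ is $\{g\mid{\rm Im}\,g(i)>0>{\rm Im}\,g(-i)\}$, and $\varphi$ maps it into $D$ because $H\in\omega^{cl}$. So $\exp(-i\xi^+)c\in D^{cl}$ by (\ref{table}). This element is standard for $Y=H$, so it is not in $D$ by (i) and (ii). For the other two, use (\ref{unip}) and then replace $v$ by $-v$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent{\bf 4.1. Necessity}

\medskip
Let $x$ be standard, and suppose that the compact set $A\cap x^{-1}A'$ is nonempty. It is invariant under $K_\bc\cap x^{-1}G_\br x$.

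Fix $j>s$. The $2$-eigenspace of $\ad Z_j$ in $\fg_\br$ lies in the $\mathfrak{sl}(2,\br)$-module generated by $\fg_\br(\fa,\gamma_j)$, and hence in $\fl\oplus\fq$. So $\mathfrak u_j=\Ad(a)^{-1}\fl_{2\delta_j}$ is a real form of the $2$-eigenspace of $\ad h_j$ in $\fk_\bc$. Both $Z_j$ and $\fl_{2\delta_j}$ commute with $\xi_1^+,\ldots,\xi_s^+$. Therefore $h_j$ and $\mathfrak u_j$ lie in $\fk_\bc\cap\Ad(x)^{-1}\fg_\br$.

The sum of the $\mathfrak u_j$ is abelian, consists of nilpotent elements and is normalized by the $h_j$. Starting from any point of $A\cap x^{-1}A'$, take successively the limits $\lim_{t\to\infty}(\exp tu)y$, where $u$ runs first through bases of the $\mathfrak u_j$ and then through $h_{s+1},\ldots,h_r$. We obtain a point $y\in A\cap x^{-1}A'$ such that $\fb_y$ contains $h_j$ and $\mathfrak u_j$ for all $j>s$.

For each $j>s$, $\fb_y$ contains $p_j$ or $\bar p_j$. Indeed, if $p_j\notin\fb_y$, then the nilradical $\fb_y^\perp$ contains a $(-2)$-eigenvector $u$ of $\ad h_j$ with $\langle u,p_j\rangle\ne0$. Since $u$ is orthogonal to $\mathfrak u_j$, it lies in $\fm_\bc$. By Lemma \ref{line} it is a nonzero multiple of $\bar p_j$.

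For $j>s$ let $q_j\in\{p_j,\bar p_j\}$ lie in $\fb_y$, and for $j\le s$ let $q_j=p_j$. Then $e=\sum q_j\in N(x)$. By (\ref{table}) we have $x_jy=(\exp i\bar q_j)y$ for $j>s$. By (\ref{unip}) we have $x_j=(\exp i\bar q_j)k_j$ with $k_j\in\varphi_j(SO(2,\bc))$ for $j\le s$. As the $\varphi_j$ commute,
$$xy=a'(\exp i\bar e)k_1\cdots k_sy\in a'A[\bar e]\cap A'.$$
Since $a'\in D$, Lemma \ref{hecke} gives $A[\bar e]\cap A'\ne\emptyset$.

\bigskip
\noindent{\bf 4.2. Sufficiency}

\medskip
We must show that $A[\bar e]\subset A^x$ for $e\in N(x)$. By Section 2 and Proposition \ref{normal}, we may assume that $A$ is a closed orbit, that $x$ is standard and that $e\in V$. Weight spaces now refer to $(h_j)$.

Choose $t_1>\cdots>t_r>0$. Take a Borel subalgebra of $\fk_\bc$ which contains all $h_j$ and all eigenspaces of $\ad\sum t_jh_j$ in $\fk_\bc$ with positive eigenvalue. It fixes a point $y\in A$. By (b), $\fb_y$ is $\sigma$-stable. So $\fb_y\cap\bar\fb_y$ is a Cartan subalgebra which contains the $h_j$ and is stable under $\sigma$ and the bar. The sum $\lambda$ of its positive coroots is a regular element lying in $i\fk$, and $\fb_y$ is the sum of the nonnegative eigenspaces of $\ad\lambda$. By Lemma \ref{line}, $\lambda$ normalizes each $\bc p_j$. Hence
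$$\lambda=\lambda_1h_1+\cdots+\lambda_rh_r+\lambda',$$
where the $\lambda_j$ are nonzero real numbers and $\lambda'\in i\fk$ commutes with all $\varphi_j$.

Put $I=\{j\mid\lambda_j>0\}$ and $J=I\cup\{s+1,\ldots,r\}$. Then $p_j\in\fb_y$ for $j\in I$, and $\bar p_j\in\fb_y$ otherwise. Write $c_I=\prod_{j\in I}c_j$, define $c_J$ likewise, and put $e_0=i\sum\bar p_j$. By (\ref{table}),
\begin{equation}\label{cayley}
(\exp e_0)y=c_Iy,\qquad x_1\cdots x_ry=c_Jy.
\end{equation}
Let $S=K_\bc c_Jy$. We will prove that
\begin{equation}\label{three}
A[\bar e]\subset S^{cl},\qquad S'=G_\br c_Jy,\qquad xy\in G_\br c_Jy.
\end{equation}
The last two statements give $S\subset A^x$, and the first then gives $A[\bar e]\subset A^x$.

Let $R$ be the parabolic subgroup of $K_\bc$ defined by the nonpositive eigenspaces of $\ad\sum h_j$. The remaining weights of $\fk_\bc$ are of the form $\delta_j$ or $\delta_i+\delta_j$, and their weight spaces lie in $\fb_y$. So $Ry$ is dense in $A$. Since $R$ normalizes $\bar V$, we get
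$$A[\bar e]\subset(K_\bc(\exp\bar V)y)^{cl}.$$
Now $\bar V=\sum_j\bc\bar p_j+\sum_{i<j}(\fm_\bc)_{-\delta_i-\delta_j}$. By Lemma \ref{frame} (i) and $\mathfrak{sl}(2)$-theory,
$$[\bc h_j,e_0]=\bc\bar p_j,\qquad
[(\fk_\bc)_{\delta_i-\delta_j},e_0]=[(\fk_\bc)_{\delta_i-\delta_j},\bar p_i]=(\fm_\bc)_{-\delta_i-\delta_j}.$$
The $h_j$ and the spaces $(\fk_\bc)_{\delta_i-\delta_j}$ with $i<j$ lie in $\fb_y$. So the stabilizer of $y$ in $R$ has a dense orbit in $\bar V$ through $e_0$. By (\ref{cayley}), $A[\bar e]\subset(K_\bc c_Iy)^{cl}$. The action of $\varphi_j(SO(2,\bc))$ for $j\in J-I$ shows that $c_Iy\in S^{cl}$. This proves the first statement of (\ref{three}).

The Borel subalgebra at $c_Jy$ contains the centralizer of the regular element
$$\Ad(c_J)\lambda=\sum_{j\in J}\lambda_jZ_j+\Bigl(\sum_{j\notin J}\lambda_jh_j+\lambda'\Bigr).$$
The two summands commute, and they lie in $\fm$ and $i\fk$ respectively. So this element commutes with its images under $\sigma$ and the bar, and its centralizer is stable under both. The second statement follows from (c).

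Finally, the centralizer of all the $\varphi_j$ in $\fg_\bc$ is reductive, is stable under $\sigma$ and the bar, and contains $\lambda'$ and $Y'$. It meets $\fb_y$ in the parabolic subalgebra defined by $\lambda'$. Let $G^1_\bc$ be the analytic subgroup for its derived algebra. Then $G^1_\bc y$ is a flag manifold, and the $K^1_\bc$-orbit of $y$ is closed because $\lambda'\in i\fk$. By Lemma \ref{frame} (ii), $a'$ acts on this flag manifold as an element of the Akhiezer-Gindikin domain of $G^1_\br$. By (a), $a'y=gy$ for some $g\in G^1_\br$. Hence
$$xy=a'c_Jy=c_Jgy=gc_Jy.$$
This is the third statement, and Theorem \ref{main} is proved. \hfill$\square$

\begin{remark}
The proof makes the criterion explicit. For a standard $x$, only the $2^{r-s}$ sums $\sum q_j$ of Section 4.1 are needed. After changing signs in the frame, each becomes $e=\sum p_j$. For a closed orbit $A$ we then have $A[\bar e]=(K_\bc c_Iy)^{cl}$. The other orbit closures are obtained from $(AP_\alpha)[\bar e]=A[\bar e]P_\alpha$.
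\end{remark}

\section{Proof of Theorem \ref{sets}}

The next lemma is proved by the argument of \cite{M8} Theorems 1.2 and 1.4.

\begin{lemma}\label{connected}
Let $x\in D^{cl}$. If $A$ is a $K_\bc$-orbit closure and $A'$ is a closed $G_\br$-invariant set meeting $A$, then $xA\cap A'$ is connected.
\end{lemma}

\begin{proof}
We may work on $\mathcal F$ and use induction on the length $m$ in (b). If $A$ is a closed orbit $S$, then $xS\subset(S')^{cl}\subset A'$ by (a), so the intersection is $xS$. Let $A=A_1P_\alpha$. Then $A_1$ meets $A'P_\alpha$, so
$$\pi_\alpha(xA\cap A')=\pi_\alpha(xA_1\cap A'P_\alpha)$$
is connected by induction. The fibres of the compact set $xA\cap A'$ over this image are intersections of $A'$ with fibres of $\pi_\alpha$. Such an intersection is always connected (\cite{M8} Corollary 2.3).
\end{proof}

Put $A=E^{cl}$, $A_1=A-E$, $A'=(E')^{cl}$ and $A_1'=A'-E'$. The set $A_1$ is closed. The irreducible components of $E$ are the sets $E\cap S_i^{cl}$, where $S_i$ runs through the maximal orbits in $E$.

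By (\ref{dual}), $A'$ is the union of the $S'$ such that $S^{cl}$ meets $E$. No such $S$ lies in $A_1$. So $A_1'$ is the union of those $S'\subset A'$ with $S\not\subset A$. It follows from (\ref{dual}) that $A_1'$ is closed and that
\begin{equation}\label{isolated}
xA_1\cap A'=\emptyset,\qquad xA\cap A_1'=\emptyset
\end{equation}
holds for $x=1$. By Lemma \ref{hecke} it holds for all $x\in D$. For such $x$, the set $xE\cap E'=xA\cap A'$ is compact and meets every $xS_i^{cl}$. Thus $D\subset C(E)$. As $C(E)$ is right $G_E$-invariant, it contains the connected open set $DG_E$.

Now let $x\in D^{cl}\cap C(E)$. The set $xE\cap E'$ is open and closed in $xA\cap A'$. It meets each $xS_i^{cl}\cap A'$, and these sets are connected by Lemma \ref{connected}. So it equals $xA\cap A'$, and (\ref{isolated}) holds. By Theorem \ref{main},
$$A_1[\bar e]\cap A'=\emptyset,\qquad A[\bar e]\cap A_1'=\emptyset\qquad(e\in N(x)).$$
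The set $S_i^{cl}[\bar e]$ is irreducible, so it is the closure of an orbit $S$. It contains $S_i$, so $S'\subset A'$. Since $S$ meets $S'$ but not $A_1'$, we have $S\subset E$. Hence $A[\bar e]=A$. Next, $A_1[\bar e]$ lies in $A$ and contains no orbit of $E$, so it equals $A_1$. Therefore $\exp\bc\bar e\subset G_E$ for all $e\in N(x)$.

We may take $x$ standard. By Lemma \ref{list} (ii), $G_E$ contains $\exp\bc\bar p_j$ for all $j$, and it contains $\varphi_j(SL(2,\bc))$ for $j>s$. By (\ref{unip}) it contains every $x_j$, so $x\in a'G_E$. We have shown that
$$D^{cl}G_E\cap C(E)=DG_E.$$

It remains to see that $D^{cl}G_E$ contains the closure of $DG_E$. Since $G_E\supset K_\bc$, it is a product over the simple factors of $\fg_\br$, and so is $D$. On one factor, $G_E$ is $K_\bc$, the whole group, or one of $Q,\bar Q$. The first two cases are trivial. In the third we have $DQ=G_\br Q=KT^+Q$ (\cite{GM1} Lemma 2.1, see \cite{M9} Section 2). The closure of this set is $K(T^+)^{cl}Q\subset D^{cl}Q$, and the same applies to $\bar Q$.

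Thus $DG_E$ is open and closed in $C(E)$, and it is the identity component. \hfill$\square$

\section{Proof of Theorem \ref{converse}}

(i) The ``if'' part follows from Theorem \ref{old}. For the converse we replace $A$ by its image in $X_0=G_\bc/P_0$. The closed $G_\br$-orbit $X_\br\subset X_0$ consists of the complexified minimal parabolic subalgebras of $\fg_\br$. Write $\fp_y$ for the parabolic subalgebra at $y\in X_0$, and $\fp(U)$ for the sum of the nonnegative eigenspaces of $\ad U$.

Fix a normalized $v$. Let $F_\pm$ be the set of $y\in X_0$ such that $\fp_y$ lies in a $K_\bc$-conjugate of $\fp(\pm h)$. By its construction in \cite{M7} Section 4, $\widetilde S$ projects into $F_+\cup F_-$. (The elements $a_\alpha$ and $Z'$ there are our $c$ and $h$.) Since we can replace $v$ by $-v$, it is enough to prove $F_+\subset A$. We may assume $A\ne X_0$.

Take $x=\exp(-i\xi^+)c\in\partial D$. It is standard with $Y=H$ and $r=s=1$. By hypothesis there is a point $y\in xA\cap X_\br$. The $xK_\bc x^{-1}$-orbit of $y$ is not transversal to $X_\br$ at $y$. Otherwise the intersection would persist for nearby elements of $D$, and Lemma \ref{hecke} with (\ref{dual}) would give $A=X_0$. Thus $\fg_\br+\Ad(x)\fk_\bc+\fp_y\ne\fg_\bc$. Taking the orthogonal complement for ${\rm Im}\langle\ ,\ \rangle$, we find a nonzero $\eta\in\fg_\br\cap\Ad(x)\fm_\bc$ in the nilradical of $\fp_y$.

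As in (\ref{eta}), we have $\eta\in\fq$ and $[\xi^+,\eta]=0$. The eigenvalues of $\ad Z$ on $\fq$ are even, because $\varphi(-I)$ acts trivially there. So $\eta=\eta_0+\eta_2$, with $\eta_0$ nilpotent and commuting with $Z$. If $\eta_0\ne0$, it has a neutral element in $\fl$ which commutes with $Z$ and is not in $\br Z$. This contradicts Lemma \ref{frame} (iii). Hence $\eta\in\br\xi^+$, so that $\xi^+\in\fp_y$ and $y\in cA$. The set $cA\cap X_\br$ is invariant under $\exp\br Z$. Passing to a limit, we may assume that $\fp_y$ contains both $Z$ and $\xi^+$.

Now $\fa_0=\fp_y\cap\fm$ is maximal abelian in $\fm$, and $\fp_y$ defines a positive system for it. Since $Z\in\fa_0$ is $K$-conjugate to $H$, it is the coroot of a long root $\gamma_0$ of $\fa_0$. The root spaces for $\pm\gamma_0$ contain $\xi^\pm$, so $\gamma_0$ is positive and $c$ centralizes $\ker\gamma_0$. Hence $\sigma_c=\Ad(c)\sigma\Ad(c)^{-1}$ fixes $Z$ and is $-1$ on $\ker\gamma_0$. It maps the root space for $-\beta$ to the root space for $\beta-\beta(Z)\gamma_0$.

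Suppose that $\beta(Z)<0$ for some simple root $\beta$. Then $\beta(Z)=-1$. Take $0\ne u\in\fg_\br(\fa_0,-\beta)$. The element $\sigma_cu$ has root $\beta+\gamma_0$, so it lies in the nilradical of the parabolic subalgebra generated by $\fp_y$ and the root space for $-\beta$. Therefore
$$(\exp tu)y=\exp(t(u+\sigma_cu))y\in cA\cap X_\br\qquad(t\in\br).$$
As $t\to\infty$ this point tends to $w_\beta y$, where $w_\beta$ is the reflection in $\beta$. For the new point $\gamma_0$ is still positive, and fewer positive roots are negative on $Z$. Repeating this, we reach $y\in cA$ with $\fp_y\subset\fp(Z)$.

If $\beta(Z)=0$, then $\sigma_c$ exchanges the root spaces for $\pm\beta$. Consequently
$$\fp(Z)=\fp_y+(\fp(Z)\cap\Ad(c)\fk_\bc).$$
So $cA$ contains a nonempty open subset of the irreducible variety $\{z\in X_0\mid\fp_z\subset\fp(Z)\}$, and hence all of it. Applying $c^{-1}$, we get $F_+\subset A$.

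\medskip
(ii) By Theorem \ref{main}, Proposition \ref{normal} and Lemma \ref{list}, it suffices to show that $S^{cl}[p]=X$ for every normalized $v$. Suppose not, and let $y\in S$. The tangent cone of $S^{cl}[p]$ at $y$ is a proper algebraic cone in $T_yX$. By $K_\bc$-invariance it is stable under translation by $T_yS$. The normal space $T_yX/T_yS$ has dimension at most two, so the image of the cone there is a finite union of proper linear subspaces.

The infinitesimal action maps $\fm_\bc$ onto the normal space. It sends $\Ad(K_\bc)p$ into this union, because $(\exp te)y\in S^{cl}[p]$ for $e\in\Ad(K_\bc)p$ and $t\in\bc$. The orbit $\Ad(K_\bc)p$ is irreducible, so its image lies in a single proper subspace. But this orbit spans $\fm_\bc$, which is an irreducible $K_\bc$-module in the non-Hermitian case. This is a contradiction. \hfill$\square$

\end{document}
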